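\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Tail of the conductance distribution\\ at the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study large fluctuations of the Landauer conductance $g$ of
$d$-dimensional disordered networks, in all three Wigner-Dyson classes and
at arbitrary strength of disorder. The probability that $g\ge k$ is proved
to be at most $2\exp[-\frac12(k/k_0)^{d/(d-1)}]$. The scale $k_0$ is set by
a fixed percentile of the conductance at smaller lengths and does not
otherwise depend on the sample size. Consequently, if the body of the
distribution is scale invariant, as it is expected to be at the Anderson and
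quantum Hall transitions, then all moments of $g$ stay bounded. The
log-normal, power-law and exponential tails proposed earlier are then
excluded. With the same probability of failure, the $k$-th transmission
eigenvalue is exponentially small in $k^{1/(d-1)}$. The exponent $d/(d-1)$
in the bound cannot be improved. The derivation rests on a series law for
$\det(1+xt^\dagger t)$ whose constants do not depend on the number of
channels.
\end{abstract}

\section{Introduction}

The conductance of a phase-coherent sample is not self-averaging, so that
the scaling theory of localization has to deal with its whole distribution.
Altshuler, Kravtsov and Lerner (AKL) \cite{akl} found, by renormalizing the
$\sigma$-model, that this distribution has a slowly decaying log-normal
tail. At the transition in $d=2+\epsilon$ dimensions, their cumulants of
order $q\gtrsim1/\epsilon$ grow with the sample size $L$ as
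$L^{\epsilon q^2-2q}$. The growth is due to high-gradient operators, whose
bearing on one-parameter scaling has long been debated \cite{kly,bh}.

Similar tails of the distributions of eigenfunction amplitudes, relaxation
times and the local density of states were later traced to anomalously
localized states. This theory is reviewed by Mirlin \cite{mirlin}, who leaves
the conductance as an open problem (Sec.~10 of that review). He observes that
one state cannot carry more than one conductance quantum, and therefore
expects a much faster, perhaps Gaussian, decay. The exact supersymmetry
calculation described there gives only the first two moments in a quasi-1D
wire, because higher moments call for larger $Q$-matrices.

Several answers have been proposed for the critical point. Shapiro and Cohen
\cite{cs} reconciled the AKL cumulants with a universal distribution by
means of a power-law tail. Suslov \cite{suslov} obtained an exponential
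tail from an approximate scaling transformation. Simulations of the 3D
Anderson model reach only $g\approx3$, but indicate a decay faster than
exponential. From the observed statistics of the transmission eigenvalues,
Marko\v{s} \cite{markos} inferred that the probability of $g\approx k$
falls roughly as $\exp(-k^{3/2})$. To our knowledge, none of these laws has
been established for a microscopic model with $d>1$.

In this article we prove an upper bound of the form
$\exp(-{\rm const}\,k^{d/(d-1)})$, uniformly in $L$. It is Gaussian in 2D
and has the exponent anticipated by Marko\v{s} in 3D. No expansion in $1/g$
or in $\epsilon$ is involved. Section~\ref{c2} introduces the network models
to which the proof applies and formulates the result.

Section~\ref{c3} is devoted to the composition of multichannel scatterers.
Composition with a random phase goes back to Anderson {\it et al}
\cite{ataf}, and the determinant we use is the generating function of
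Nazarov \cite{nazarov}. The closest earlier estimates are the
fractional-moment bounds of Aizenman and Molchanov \cite{am}, their unitary
\cite{joye} and channel-number-independent \cite{aenss} versions, and
Minami's determinant bound \cite{minami}. Analytic continuation in a
closing phase, combined with estimates of the type of \cite{aenss}, is also
an ingredient of the recent preprint \cite{oai} on 2D localization. The new
element here is the series law (\ref{series}), which controls all
transmission eigenvalues at once.

In Section~\ref{c4} we derive the tail by cutting the sample into layers and
the layers into blocks. This geometric idea, and the exponent $d/(d-1)$, come
from Aizenman's work on the number of spanning clusters in critical
percolation \cite{aizenman}. The correlation inequalities of percolation are
not available for interfering waves, and the results of Section~\ref{c3}
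take their place. We then show that the exponent is optimal.
Section~\ref{c5} lists what remains unproved.

\section{Conductance of a disordered network}
\label{c2}

\subsection{Network model}

The sites form a countable set with an integer-valued distance $|x-y|$, and
$B(y,R)$ denotes a closed ball. The dimensionality $d>1$ enters through one
requirement: for integer $R\ge1$ and $1/2\le\rho\le R$,
\begin{equation}
\label{dim}
B(y,R)\mbox{ contains at most } M(R/\rho)^d
\mbox{ sites with mutual distances}>\rho .
\end{equation}
With the maximum norm, this holds with $M=5^d$ for the lattice
$\mathbb{Z}^d$. It holds with the same $M$ for a wire of any rectangular
cross-section, with hard-wall or periodic boundary conditions (cut the ball
into cubes of side $\lfloor\rho\rfloor+1$). Fractal lattices with
non-integer $d$ are allowed as well.

Directed links connect sites at distance 1. Each site has equally many
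incoming and outgoing links, at most $n$, and carries a unitary matrix
mapping the incoming amplitudes to the outgoing ones. These matrices are
independent and otherwise arbitrary; they may be non-random. The links are
divided into groups of at most $\kappa$ links, each group connecting one pair
of sites. On a link of group $j$ the amplitude is multiplied by
$z_j=e^{i\varphi_j}$. The phases $\varphi_j$ are uniformly distributed, and
independent of each other and of the site matrices.

The unitary class corresponds to $\kappa=1$. In the orthogonal class a link
shares its phase with its time reverse, so that $\kappa=2$, and in the
symplectic class the spin makes $\kappa=4$. The definition includes the
networks of Shapiro \cite{shapiro82} and of Chalker and Coddington
\cite{cc}. It also includes the Schr\"odinger equation on a lattice of
single-mode wires whose lengths are spread uniformly over one wavelength.

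\subsection{Transmission eigenvalues and geometry}

Let the source $A$ and the drain $C$ be disjoint sets of sites, not connected
by any link, such that the remaining set $\Omega$ is finite. The links
between $\Omega$ and $A\cup C$ serve as leads. The scattering matrix of
$\Omega$ is unitary. Its transmission block $t$ (from $A$ to $C$) and its
reflection blocks $r$ (at $A$) and $r'$ (at $C$) thus obey
\begin{equation}
\label{unit}
t^\dagger t=1-r^\dagger r\ ,\qquad tt^\dagger=1-r'r'^\dagger\ .
\end{equation}
We denote the eigenvalues of $t^\dagger t$ by $1\ge T_1\ge T_2\ge\ldots$,
continuing the list by zeros, and define
\begin{equation}
g=g(A,C)=\sum_kT_k\ ,\qquad Z(x)=\det(1+xt^\dagger t)\ .
\end{equation}
By concavity of the logarithm,
\begin{equation}
\label{Zg}
(1+x)^g\le Z(x)\le e^{xg}\ ,\qquad x\ge0\ .
\end{equation}
A single determinant therefore controls all moments of $g$ from above.

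A {\it conductor of size} $\ell$ is specified by an integer-valued height
function with $|h(x)-h(y)|\le|x-y|$, through
\[
A=\{h\le0\}\ ,\qquad\Omega=\{0<h\le\ell\}\ ,\qquad C=\{h>\ell\}\ .
\]
We require the set $\{0\le h\le\ell\}$ to lie in a ball of radius $2\ell$.
The usual cubic sample is the case $h=x_1$ in a wire of width $\ell$. The
choice $h(x)=|x-y|-\ell$ gives the shell between $B(y,\ell)$ and the exterior
of $B(y,2\ell)$, which we call a {\it Corbino conductor}.

\subsection{Formulation of the result}
\label{s2.3}

{\it There are constants $\delta>0$ and $C_0$, depending only on $d$ and
$M$, with the following property. Let $g_*\ge n$ be any number such that
\begin{equation}
\label{hyp}
\Prob(g>g_*)\le\delta\quad\mbox{for all Corbino conductors of size}\le L/2\ ,
\end{equation}
and put $k_0=C_0\kappa g_*$. Then for every conductor of size $L$
\begin{align}
\Prob(g\ge k)&\le2\exp\left\{-\tfrac12(k/k_0)^{d/(d-1)}\right\},
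\label{main1}\\
\Prob\left(T_k\ge e^{-\frac1{12}(k/k_0)^{1/(d-1)}}\right)
&\le2\exp\left\{-\tfrac12(k/k_0)^{d/(d-1)}\right\}.
\label{main2}
\end{align}
Here $k\ge0$ is real in (\ref{main1}), and a positive integer in
(\ref{main2}).}

The statement applies to every network, since (\ref{hyp}) merely defines
$g_*$. If the average Corbino conductances do not exceed $\bar g$, Markov's
inequality allows one to take $g_*=\max(n,\bar g/\delta)$. At a critical point
the conductance distributions are scale invariant, so that $g_*$ can be
chosen independent of $L$.

\section{Composition of multichannel scatterers}
\label{c3}

\subsection{Analytic continuation in the link phases}

Consider a region assembled from blocks, which may be single sites. We call
the links between different blocks {\it contact links}. Let $\mathcal S$ be
the direct sum of the unitary scattering matrices of the blocks. Let $\Pi(z)$
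turn the outgoing amplitude on each contact link into the incoming amplitude
on the same link, multiplied by $z_j$, and let it annihilate the amplitudes
leaving through the leads. A wave $\xi$ injected from the leads produces the
incoming amplitudes
\begin{equation}
\label{glue}
\psi=(1-U)^{-1}\xi\ ,\qquad U(z)=\Pi(z)\,\mathcal S\ .
\end{equation}
The lead components of $\mathcal S\psi$ define the scattering matrix $S(z)$
of the region.

We now let the contact factors range over the polydisc $|z_j|<1$. There
$\|U\|<1$, and $S(z)$ is holomorphic. It is a contraction, since flux can
only be lost on the contact links. At $z=0$ the blocks are decoupled. On the
torus $|z_j|=1$ the polynomial $\det(1-U)$, which equals 1 at $z=0$, is
non-zero almost everywhere. Hence the physical, unitary $S$ is almost surely
the limit of $S(\rho z)$ as $\rho\to1$.

Write $\partial=\partial/\partial z_j$ for any one of the variables. The
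derivative $\partial(1-U)^{-1}=(1-U)^{-1}(\partial U)(1-U)^{-1}$ has rank at
most $\kappa$, however many channels there are. We will use this through
\begin{equation}
\label{rank}
|\Tr E|^2\le\kappa\|E\|_2^2\qquad\mbox{if }\ {\rm rank}\,E\le\kappa\ ,
\end{equation}
where $\|E\|_2^2=\Tr E^\dagger E$.

Let $\av{\ldots}_z$ be the average over the contact phases at fixed blocks.
Suppose that a smooth function $\Phi>0$ on the polydisc satisfies, for
each $j$,
\begin{equation}
\label{super}
\bar\partial\partial\Phi/\Phi\equiv
\bar\partial\partial\ln\Phi+|\partial\ln\Phi|^2\le0\ .
\end{equation}
It is then superharmonic in each variable, so that its average over the
torus of radius $\rho<1$ is at most $\Phi(0)$. Fatou's lemma gives, for its
boundary values,
\begin{equation}
\label{mean}
\av{\Phi}_z\le\Phi(0)\ .
\end{equation}

\subsection{Monotonicity}

Let $R(z)$ be a block of $S(z)$ or the transpose of one. Put
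$X=1+x(1-R^\dagger R)\ge1$, with $x\ge0$. The matrix
$E=X^{-1/2}(\partial X)X^{-1/2}$ has rank at most $\kappa$, and
$\bar\partial\partial X=-x(\partial R)^\dagger\partial R\le0$. Therefore
\[
\partial\ln\det X=\Tr E\ ,\qquad
\bar\partial\partial\ln\det X=\Tr X^{-1}\bar\partial\partial X-\|E\|_2^2
\le-\|E\|_2^2\ .
\]
By (\ref{rank}), $\Phi=(\det X)^p$ obeys (\ref{super}) for $0<p\le1/\kappa$.

Take first two blocks in series, so that the source is linked only to block~1
and the drain only to block~2. Let $t_1,t_2$ be their transmission matrices
and $Z_1,Z_2$ the corresponding determinants. At $z=0$ the matrix $r$ is
that of block~1, and $r'$ is that of block~2. Choosing $R=r$ or $R=r'^T$ and
using (\ref{unit}) and (\ref{mean}), we obtain
\begin{equation}
\label{mono}
\av{Z(x)^p}_z\le Z_1(x)^p\ ,\qquad\av{Z(x)^p}_z\le Z_2(x)^p\ .
\end{equation}

More generally, let $(A',C')$ be another source-drain pair, with
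$A\subset A'$ and $C\subset C'$. Splitting $\Omega$ into the blocks
$\Omega\setminus C'$ and $\Omega\cap C'$ and taking $R=r$, we see that
$\av{Z(x)^p}$ does not decrease when $C$ is replaced by $C'$. With $R=r'^T$,
the same holds for the subsequent replacement of $A$ by $A'$. Now take
$p=1/\kappa$ and $x=e^{\kappa\nu}-1$, which is at most $2\kappa\nu$ for
$\kappa\nu\le1$. Then (\ref{Zg}) yields
\begin{equation}
\label{rayleigh}
\av{e^{\nu g(A,C)}}\le\av{e^{2\nu g(A',C')}}\ ,\qquad0<\nu\le1/\kappa\ .
\end{equation}
This plays the role of Rayleigh's monotonicity law for resistor networks.

We also need an inequality in the opposite direction. Since $t(z)$ is bounded
and holomorphic, $\av{t}_z=t(0)$, and Jensen's inequality gives
\begin{equation}
\label{jensen}
\exp\{\nu\|t(0)\|_2^2\}\le\av{e^{\nu g}}_z\ ,\qquad\nu>0\ .
\end{equation}
It says that discarding the waves on some links reduces the transmission on
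average.

\subsection{Fractional moment of a determinant}

Resonances between two blocks can enhance the transmission. They will be
controlled by the following estimate. {\it Let $H(z)$ be a holomorphic square
matrix on the polydisc, with $\re H\equiv(H+H^\dagger)/2\ge1$ and
${\rm rank}\,\partial H\le\kappa$ for each $j$. If $H(0)$ is Hermitian, then}
\begin{equation}
\label{frac}
\av{|\det H|^s}_z\le[\det H(0)]^{2s}\ ,\qquad s=\frac1{8\kappa}\ .
\end{equation}
For scalar $H$ this is a form of Kolmogorov's estimate for conjugate
functions. The point is that the size of $H$ does not enter.

To prove it, we diagonalize the Hermitian forms $\re H$ and $\im H$
simultaneously. This gives $H=V^\dagger e^{i\alpha}V$, with $V$ invertible
and $\alpha$ diagonal, $|\alpha_a|<\pi/2$. The matrix
$W=(H^\dagger)^{-1}H=V^{-1}e^{2i\alpha}V$ has no eigenvalues on
$(-\infty,0]$, so that
\[
\Theta=\sum_a\alpha_a^2=-\tfrac14\Tr\ln^2W
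\]
is a smooth function of $z$. Since $\cos\alpha_a\le e^{-\alpha_a^2/2}$,
\begin{equation}
\label{ostr}
|\det H|=\frac{\det\re H}{\prod_a\cos\alpha_a}\ge e^{\Theta/2}\ .
\end{equation}
We will show that $\Phi=|\det H|^{2s}e^{-s\Theta/2}$ satisfies (\ref{super}).

A constant congruence of $H$ leaves $\Theta$ unchanged and multiplies $\Phi$
by a constant. We may thus assume that $H=e^{i\alpha}$ at the point under
consideration, and put $E=\partial H$. From $\partial W=WH^{-1}\partial H$ we
find
\begin{equation}
\label{d1}
\partial\Theta=-\tfrac12\Tr[(\ln W)H^{-1}\partial H]
=-i\sum_a\alpha_ae^{-i\alpha_a}E_{aa}\ .
\end{equation}
For the second derivative we put $P=H+\lambda H^\dagger$ and use
\[
\ln W=\int_0^\infty d\lambda\left[\frac1{1+\lambda}-P^{-1}H^\dagger\right],
\qquad\bar\partial(P^{-1}H^\dagger)=P^{-1}E^\dagger P^{-1}H\ .
\]
The factor $H^{-1}\partial H$ in (\ref{d1}) is holomorphic, and so
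\begin{equation}
\label{d2}
\bar\partial\partial\Theta
=\frac12\int_0^\infty d\lambda\,\Tr P^{-1}E^\dagger P^{-1}E
=\frac12\sum_{a,b}|E_{ab}|^2\frac{\alpha_a-\alpha_b}{\sin(\alpha_a-\alpha_b)}
\ge\frac12\|E\|_2^2\ ,
\end{equation}
where the ratio equals 1 for $\alpha_a=\alpha_b$. As $\ln|\det H|$ is
harmonic in $z_j$, it follows that
$\bar\partial\partial\ln\Phi\le-(s/4)\|E\|_2^2$. On the other hand,
(\ref{d1}) and (\ref{rank}) give
\[
|\partial\ln\Phi|^2=s^2\left|\Tr\left[(1+i\alpha/2)e^{-i\alpha}E\right]\right|^2
\le s^2\kappa\left(1+\frac{\pi^2}{16}\right)\|E\|_2^2\le\frac s4\|E\|_2^2\ .
\]
This proves (\ref{super}). Finally, $\Phi\ge|\det H|^s$ by (\ref{ostr}), and
$\Theta=0$ at $z=0$. Hence (\ref{mean}) implies (\ref{frac}).

\subsection{Series connection}

We return to two blocks in series and express $t$ through the matrix
\[
F=2(1-U)^{-1}-1\ ,\qquad
\re F=(1-U^\dagger)^{-1}(1-U^\dagger U)(1-U)^{-1}\ge0\ ,
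\]
which equals 1 at $z=0$. Let $a_0^\dagger$ be the map that picks the
amplitudes on the contact links entering block~2 and applies $t_2$ to them.
Let $b_0=\mathcal S^\dagger t_1$, where the columns of $t_1$ are regarded as
amplitudes on the contact links leaving block~1. The range of $b_0$ consists
of waves entering block~1, so that
\[
a_0^\dagger a_0=t_2t_2^\dagger\ ,\qquad b_0^\dagger b_0=t_1^\dagger t_1\ ,
\qquad a_0^\dagger b_0=0\ .
\]
A wave $\xi$ injected from the source satisfies $a_0^\dagger\xi=0$ and
$U\xi=\Pi t_1\xi=Ub_0\xi$. With (\ref{glue}) this gives
$t\xi=a_0^\dagger(1-U)^{-1}Ub_0\xi$, that is,
\begin{equation}
t=\tfrac12\,a_0^\dagger Fb_0\ .
\end{equation}

For $y_1,y_2>0$ we introduce
\[
\Lambda_1=(1+y_1t_1^\dagger t_1)^{1/2},\quad
\Lambda_2=(1+y_2t_2t_2^\dagger)^{1/2},\quad
b=\sqrt{y_1}\,b_0\Lambda_1^{-1},\quad a=\sqrt{y_2}\,a_0\Lambda_2^{-1},
\]
and $Y=a^\dagger Fb$. Then $2\sqrt{y_1y_2}\,t=\Lambda_2Y\Lambda_1$. For
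$\Lambda\ge1$ and $N\ge0$ one has
\[
\det(1+\Lambda N\Lambda)=\det\Lambda^2\,\det(\Lambda^{-2}+N)
\le\det\Lambda^2\,\det(1+N)\ .
\]
Applying this to $\Lambda_1$ and then to $\Lambda_2$, we get
\begin{equation}
\label{ZY}
Z(4y_1y_2)\le Z_1(y_1)\,Z_2(y_2)\,\det(1+Y^\dagger Y)\ .
\end{equation}

Now form the block row $K=(a,b)$ and set $H=1+K^\dagger FK$. This matrix
satisfies the conditions of (\ref{frac}), with
$\det H(0)=\det(1+a^\dagger a)\det(1+b^\dagger b)$. Furthermore,
$H^\dagger H\ge1+(H-1)^\dagger(H-1)$, and $Y$ is a block of $H-1$. Therefore
$\det(1+Y^\dagger Y)\le|\det H|^2$. With $\sigma=s/2$, Eqs.~(\ref{frac}) and
(\ref{ZY}) yield
\[
\av{Z(4y_1y_2)^\sigma}_z\le
\prod_v\left[(1+v)\left(1+\frac v{1+v}\right)^4\right]^\sigma ,
\]
where $v$ runs over the eigenvalues of $y_1t_1^\dagger t_1$ and of
$y_2t_2^\dagger t_2$. Since $(1+\zeta)^4\le1+15\zeta$ for $0\le\zeta\le1$,
the square bracket is at most $1+16v$. Setting $x_i=16y_i$, we arrive at the
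series law
\begin{equation}
\label{series}
\av{Z(x_1x_2/64)^\sigma}_z\le Z_1(x_1)^\sigma Z_2(x_2)^\sigma\ ,\qquad
\sigma=\frac1{16\kappa}\ .
\end{equation}
It holds for arbitrary blocks, any number of channels, and all $x_1,x_2>0$.

\section{Asymptotic behavior of the conductance distribution}
\label{c4}

The proof of (\ref{main1}), (\ref{main2}) proceeds by induction over the
length scales. In Secs.~\ref{s4.1} and \ref{s4.2} we fix a conductor of size
$\ell$ and a number $0<\mu\le\min(1/n,1/\kappa)$, and suppose that
\begin{equation}
\label{ind}
\av{e^{\mu g}}\le2\quad\mbox{for all Corbino conductors of size}\le\ell/2\ .
\end{equation}
We will find that the tail at the scale $\ell$ is then {\it lighter} than
exponential. This gain restores (\ref{ind}) at the larger scale.

\subsection{A single layer}
\label{s4.1}

Take an integer $m$ with $1\le m\le\ell/2$, and let
$w=\lfloor\ell/2m\rfloor\ge\ell/4m$. Choose integers
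$0=h_1<\ldots<h_{m+1}=\ell$ with $h_{i+1}-h_i\ge2w$. They cut the conductor
into $m$ layers $\Omega_i=\{h_i<h\le h_{i+1}\}$, whose conductances $g_i$ are
independent. The links feeding $\Omega_i$ from the source side start on the
surface $\Sigma_i=\{h=h_i\}$.

On $\Sigma_i$ we select a maximal set of sites, called centers, with mutual
distances larger than $w$. Let $N_i$ be their number. Centers on different
surfaces are also more than $w$ apart, so that (\ref{dim}) gives
\begin{equation}
\label{count}
\sum_{i=1}^mN_i\le M(2\ell/w)^d\le8^dMm^d\ .
\end{equation}

Fix a layer $i$. Again by (\ref{dim}), its centers can be painted in
$J=\lceil5^dM\rceil$ colors so that centers of one color are more than $5w$
apart. Each site of $\Sigma_i$ is assigned to a center within distance $w$,
and takes its color. Let $A_c$ be the set of sites of color $c$, and let
$t^{(c)}$ consist of the columns of the transmission matrix of the layer that
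belong to links starting in $A_c$. Then $g_i=\sum_c\|t^{(c)}\|_2^2$.

For a given color, with $N^{(c)}$ centers $y_\alpha$, define
\[
A'=\bigcup_\alpha B(y_\alpha,w)\ ,\qquad B'=\bigcup_\alpha B(y_\alpha,2w)\ .
\]
Let $C'$ be the complement of $B'$, and $C_c$ the complement of
$\Omega_i\cup\Sigma_i\cup B'$. Then $A_c\subset A'$ and
$\{h>h_{i+1}\}\subset C_c\subset C'$. The region between $A_c$ and $C_c$
consists of two blocks, the layer $\Omega_i$ and the rest. When they are
decoupled, the transmission matrix $t(0)$ contains $t^{(c)}$ as a submatrix.
Using first (\ref{jensen}) and then (\ref{rayleigh}), we find
\[
\av{e^{\mu\|t^{(c)}\|_2^2/2}}\le\av{e^{\mu g(A_c,C_c)/2}}
\le\av{e^{\mu g(A',C')}}\le2^{N^{(c)}} .
\]
In the last step we used (\ref{ind}): the region between $A'$ and $C'$
consists of $N^{(c)}$ Corbino conductors of size $w\le\ell/2$, which are
mutually unlinked and independent. H\"older's inequality over the $J$ colors
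now gives
\begin{equation}
\label{layer}
\av{e^{\mu g_i/2J}}\le2^{N_i/J}\le e^{N_i}\ .
\end{equation}

\subsection{A stack of layers}
\label{s4.2}

Given $k>0$, we call a layer {\it opaque} if $g_i\le\varepsilon k$, where
$\varepsilon=2^{-11}$. Introduce the constants
\[
c_1=\varepsilon/8J\ ,\qquad C_1=(1+8^dM)/c_1\ ,
\]
and assume that $\mu k\ge C_1m^{d-1}$. Either most layers fail to be opaque,
or the wave has to cross many opaque ones. We estimate the two possibilities
in turn.

\paragraph{Few opaque layers.}
By (\ref{layer}) and Markov's inequality, layer $i$ fails to be opaque with
probability at most $\exp(N_i-4c_1\mu k)$. Using independence and
(\ref{count}), and summing over the sets of failing layers, we find that
more than $m/2$ layers fail with probability at most
\begin{equation}
\label{few}
2^m\exp\{8^dMm^d-2c_1\mu km\}\le e^{-c_1\mu km}\ .
\end{equation}

\paragraph{Many opaque layers.}
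Fix the scattering matrices of all layers, and suppose that $m'\ge m/2$ of
them are opaque. We attach the layers one by one, averaging each time over
the phases at the new interface. At the first opaque layer we use the second
inequality (\ref{mono}), with $x=128$ and $p=\sigma$. At each later opaque
layer we use (\ref{series}) with $x_2=128$, which doubles the argument of
$Z$. At each later non-opaque layer we use the first inequality (\ref{mono}).
Together with (\ref{Zg}), this gives
\begin{equation}
\label{stack}
\av{Z(64\cdot2^{m'})^\sigma}_z\le\prod_{i\ {\rm opaque}}Z_i(128)^\sigma
\le e^{128\sigma\varepsilon km}=e^{\sigma km/16}\ .
\end{equation}

Consider now the quantity
\[
\tilde g=\sum_j\min(1,2^{m/4}T_j)\ .
\]
Each of the events $g\ge k$ and $T_k\ge2^{-m/4}$ implies $\tilde g\ge k$. By
concavity, $\ln(1+2^{m/2}T)\ge\min(1,2^{m/4}T)\ln(1+2^{m/4})$, whence
\[
\ln Z(64\cdot2^{m'})\ge\tilde g\,m\,(\ln2)/4\ .
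\]
It follows from (\ref{stack}) that the conditional probability of
$\tilde g\ge k$ is at most
\[
\exp\left\{-\sigma km\left(\frac{\ln2}4-\frac1{16}\right)\right\}
\le e^{-\sigma km/10}\le e^{-c_1\mu km}\ .
\]
Adding (\ref{few}), we obtain
\begin{equation}
\label{step}
\Prob(\tilde g\ge k)\le2e^{-c_1\mu km}\qquad
\mbox{for }\ 1\le m\le\ell/2\ ,\quad C_1m^{d-1}\le\mu k\ .
\end{equation}

\paragraph{Choice of the number of layers.}
Put $u=\mu k/C_1$. For $u\ge1$ we take
$m=\lfloor u^{1/(d-1)}\rfloor\ge\frac12u^{1/(d-1)}$, and have to check that
$m\le\ell/2$.

By (\ref{dim}) with $\rho=1/2$, one of the surfaces $\{h=j\}$,
$0\le j\le\ell$, has at most $4^dM\ell^{d-1}$ sites. The matrix $t$ factors
through the links leading from this surface to the next, so its rank is at
most $4^dMn\ell^{d-1}$. If $k$ exceeds this number, $\tilde g\ge k$ is
impossible. Otherwise, $\mu n\le1$ and $C_1\ge8^dM$ give
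$m^{d-1}\le u\le(\ell/2)^{d-1}$, as required.

Since $c_1C_1\ge1$ and $(\ln2)/8>1/12$, Eq.~(\ref{step}) yields
\begin{equation}
\label{tail}
\max\left\{\Prob(g\ge k),\ \Prob\left(T_k\ge e^{-u^{1/(d-1)}/12}\right)\right\}
\le2\exp\left\{-\tfrac12u^{d/(d-1)}\right\}.
\end{equation}
For $u<1$ the right-hand side exceeds 1, so that (\ref{tail}) holds for
all $k$.

\subsection{Induction over the scales}

Since $d/(d-1)>1$, Eq.~(\ref{tail}) implies
\[
\av{e^{2\mu g}}\le C_2\equiv1+4C_1\int_0^\infty du\,
\exp\left\{2C_1u-\tfrac12u^{d/(d-1)}\right\}<\infty\ .
\]
The constant $C_2$ depends only on $d$ and $M$. We now fix
\[
\delta=1/(9C_2)\ ,\qquad\mu=1/(2\kappa g_*)\ ,
\]
which is an allowed value of $\mu$ because $g_*\ge n$.

Consider a Corbino conductor of size $\ell\le L/2$, and suppose that
$\av{e^{\mu g}}\le2$ has been proved for all smaller ones. (For $\ell=1$
nothing is supposed.) Then (\ref{ind}) holds, and so does the above bound on
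$\av{e^{2\mu g}}$. The Cauchy-Schwarz inequality and (\ref{hyp}) give
\[
\av{e^{\mu g}}\le e^{\mu g_*}+\av{e^{2\mu g}}^{1/2}\,[\Prob(g>g_*)]^{1/2}
\le e^{1/2}+\tfrac13<2\ .
\]
By induction, (\ref{ind}) is valid with $\ell=L$. Thus (\ref{tail}) applies to
every conductor of size $L$. This is precisely (\ref{main1}) and
(\ref{main2}), with $C_0=2C_1$, and the proof is complete.

\subsection{Optimality of the exponent}
\label{s4.4}

We give two lower bounds, for integer $d\ge2$.

\paragraph{Decoupled chains.}
Let the links form two-way chains along the $x_1$ axis, with a transverse
spacing $b$. Every $b$-th site of a chain is perfectly reflecting with
probability $1/2$ and transparent otherwise. All other sites are transparent.
The average Corbino conductance is then at most
$2(1+2\ell/b)^{d-1}2^{-\lfloor\ell/b\rfloor}$. Hence $g_*$ can be chosen
independent of $b$ and $L$. A cube of side $L=mb$ contains $k=m^{d-1}$ chains
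and $m^d$ random sites, so that
\begin{equation}
\Prob(g\ge k)=2^{-k^{d/(d-1)}}\ .
\end{equation}
As $b$ is arbitrary, the exponent in (\ref{main1}) cannot be raised, even if
$L$ is required to be large at fixed $k$.

\paragraph{A generic network.}
Take the cubic lattice with periodic transverse boundary conditions, $L\ge3$,
and one link in each direction on every bond. Let the site matrices have a
common distribution, with a density bounded from below on the unitary (or
the symmetric unitary) matrices. Denote by $S^0$ the site matrix that
transmits along $x_1$ and reflects each transverse link back into its bond.

Consider the event that all $L^d$ site matrices lie within $\theta=1/(8L^2)$
of $S^0$ in norm, and that the round-trip phase factor of every transverse
bond has a non-positive real part. Its probability is at least
$\exp(-{\rm const}\,L^d\ln L)$.

If all the site matrices equal $S^0$, the transmission matrix $t^0$ is
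unitary. The matrix $U^0$ in (\ref{glue}) is then a direct sum of nilpotent
shifts of length $L$ and of $2\times2$ unitary matrices, whose eigenvalues are
farther than $1/2$ from 1. Thus $\|(1-U^0)^{-1}\|\le L$. On our event the
resolvent identity gives $\|(1-U)^{-1}\|\le2L$ and
$\|t-t^0\|\le2L\theta+2L^2\theta\le1/2$. Therefore $g\ge L^{d-1}/4$. Choosing
$L=\lceil(4k)^{1/(d-1)}\rceil$, we find for large $k$
\begin{equation}
\label{lower}
\sup_L\Prob(g\ge k)\ge\exp\{-{\rm const}\,k^{d/(d-1)}\ln k\}\ .
\end{equation}
If $g_*$ stays bounded in such a network, (\ref{main1}) and (\ref{lower})
determine $-\ln\sup_L\Prob(g\ge k)$ up to a factor $\ln k$. In particular,
no Gaussian bound uniform in $L$ is possible in 3D.

\subsection{Discussion}

Integration of (\ref{main1}) gives, for every $q>0$,
\begin{equation}
\label{moments}
\av{g^q}\le2\,(2k_0)^q\,\Gamma(1+q-q/d)\ .
\end{equation}
Suppose now that $g_*$ is bounded as $L\to\infty$. This is much less than
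one-parameter scaling asserts at a critical point, since only one percentile
is involved. (Scaling of the percentiles has been tested numerically for
cubic samples of the Anderson model \cite{smo}.) Then all moments and
cumulants of $g$ are bounded uniformly in $L$. Any limiting distribution obeys
(\ref{main1}) and is determined by its moments, which are the limits of the
finite-size ones.

The growth of high cumulants found in \cite{akl} therefore cannot occur for
the Landauer conductance of such a network, in any dimension $d>1$. Nor can
the critical distribution have a power-law \cite{cs} or a purely exponential
\cite{suslov} tail. These works use other models and in part other
definitions of the conductance, so the conclusion concerns their predictions
as applied to the two-terminal Landauer conductance. For a 2D metal,
(\ref{main1}) gives a Gaussian bound on the scale of the average conductance,
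which again leaves no room for a log-normal tail.

Equation (\ref{main2}) has a numerical counterpart as well. Writing
$T_k=\cosh^{-2}(\zeta_k/2)\ge e^{-\zeta_k}$, Marko\v{s} \cite{markos} observed
that $\av{\zeta_k}\propto k^{1/(d-1)}$ at the critical point. Our result shows
that $\zeta_k$ grows at least this fast, with overwhelming probability.

The proof also explains why the conductance differs from the quantities
governed by anomalously localized states. A large local density of states
requires only one exceptional state. To open $k$ channels, the disorder has
to be atypical, or resonant, throughout $m\sim k^{1/(d-1)}$ layers, each at a
cost of order $k$ in the exponent.

\section{Summary and outlook}
\label{c5}

We have shown that in random-phase networks the body of the conductance
distribution controls its far tail, which decays at least as
$\exp(-{\rm const}\,g^{d/(d-1)})$ uniformly in the sample size. This
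establishes the fast decay expected in \cite{mirlin}, and identifies the best
exponent that a size-independent bound can have. The following points are not
settled here.

\begin{itemize}
\item The inequalities (\ref{main1}) and (\ref{main2}) are unconditional.
Their application to a particular transition relies on the boundedness of
$g_*$, which we have taken as part of the definition of criticality and have
not proved.

\item The lower bound (\ref{lower}) comes from samples with $L^{d-1}\sim k$.
We expect the limiting distribution of a given critical network to have the
same exponent $d/(d-1)$, but for that distribution only the upper bound is
proved.

\item The uniform distribution of the link phases is essential to
Section~\ref{c3}. Tight-binding Hamiltonians with a random potential are
expected to share the critical behavior, but they are not covered by the
proof.

\item The constants are far from optimal. In a good metal the bound is
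informative only for $g\gg g_*$, and does not describe the crossover from the
universal conductance fluctuations to the tail.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{akl} B.L.~Altshuler, V.E.~Kravtsov, and I.V.~Lerner, Sov. Phys. JETP
{\bf 64}, 1352 (1986).
\bibitem{kly} V.E.~Kravtsov, I.V.~Lerner, and V.I.~Yudson, Sov. Phys. JETP
{\bf 67}, 1441 (1988).
\bibitem{bh} E.~Br\'ezin and S.~Hikami, arXiv:cond-mat/9612016.
\bibitem{mirlin} A.D.~Mirlin, Phys. Rep. {\bf 326}, 259 (2000);
arXiv:cond-mat/9907126.
\bibitem{cs} B.~Shapiro, Phys. Rev. Lett. {\bf 65}, 1510 (1990); A.~Cohen and
B.~Shapiro, Int. J. Mod. Phys. B {\bf 6}, 1243 (1992).
\bibitem{suslov} I.M.~Suslov, arXiv:1611.02522.
\bibitem{markos} P.~Marko\v{s}, Phys. Rev. Lett. {\bf 83}, 588 (1999);
arXiv:cond-mat/0211037.
\bibitem{ataf} P.W.~Anderson, D.J.~Thouless, E.~Abrahams, and D.S.~Fisher,
Phys. Rev. B {\bf 22}, 3519 (1980).
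\bibitem{nazarov} Yu.V.~Nazarov, Phys. Rev. Lett. {\bf 73}, 134 (1994).
\bibitem{am} M.~Aizenman and S.~Molchanov, Commun. Math. Phys. {\bf 157}, 245
(1993).
\bibitem{joye} A.~Joye, arXiv:math-ph/0411068.
\bibitem{aenss} M.~Aizenman, A.~Elgart, S.~Naboko, J.H.~Schenker, and
G.~Stolz, Invent. Math. {\bf 163}, 343 (2006).
\bibitem{minami} N.~Minami, Commun. Math. Phys. {\bf 177}, 709 (1996).
\bibitem{oai} OpenAI, {\it Pure-point spectrum for the two-dimensional
Anderson model at every positive disorder}, preprint (2026),
github.com/openai/math.
\bibitem{aizenman} M.~Aizenman, Nucl. Phys. B {\bf 485}, 551 (1997);
arXiv:cond-mat/9609240.
\bibitem{shapiro82} B.~Shapiro, Phys. Rev. Lett. {\bf 48}, 823 (1982).
\bibitem{cc} J.T.~Chalker and P.D.~Coddington, J. Phys. C {\bf 21}, 2665
(1988).
\bibitem{smo} K.~Slevin, P.~Marko\v{s}, and T.~Ohtsuki,
arXiv:cond-mat/0208157.
\end{thebibliography}

\end{document}
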